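\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bo}{{\boldsymbol 0}}

\title{On the $3$-term relations in $K_2$ of modular curves}
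\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brunault's theorem that the Siegel units satisfy the $3$-term relations in $K_2(Y(N)) \otimes \Z[\frac{1}{6N}]$, and that these relations are explicit combinations of Steinberg relations between modular units. The residues of an elliptic function with three simple poles add up to zero, and this is a Steinberg relation. Fixing the poles and averaging over the zeros gives the $3$-term relation. Placing two zeros at the origin gives the triangulation from which Brunault constructs elements in $K_4$. We use neither Suslin reciprocity nor the $5$-term relation.
\end{abstract}

\maketitle

\section{Introduction}

The Beilinson--Kato elements connect the algebraic $K$-theory of modular curves with the $L$-functions of modular forms \cite{Kat04}. They are the symbols $\{g_\ba, g_\bb\}$, where the $g_\bx$, indexed by $\bx \in (\Z/N\Z)^2$, are the Siegel units on the modular curve $Y(N)$ over $\Q$. These symbols obey the same relations as Manin's modular symbols. Brunault \cite{Bru20} made this fact explicit, and used the result to construct elements in $K_4^{(3)}(Y(N))$. The purpose of this article is to give a simpler proof of his two main theorems \cite[Theorems 1.1 and 1.2]{Bru20}. Throughout, $N \geqslant 2$ is an arbitrary integer.

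\begin{theorem}[Brunault] \label{main 1}
If $\ba, \bb, \bc \in (\Z/N\Z)^2$ have sum zero, then
\begin{equation*}
\{g_\ba, g_\bb\} + \{g_\bb, g_\bc\} + \{g_\bc, g_\ba\} = 0 \qquad \textrm{in } K_2(Y(N)) \otimes \Z\Bigl[\frac{1}{6N}\Bigr].
\end{equation*}
\end{theorem}

With rational coefficients, this relation goes back to Brunault \cite{Bru08} for $N$ prime to $3$, and to Goncharov \cite{Gon08}. Goncharov's argument, completed by Busuioc, Park, Patashnick and Stevens \cite{BPPS23}, applies a reciprocity law of Suslin type in Milnor $K_3$ of the function field of the universal elliptic curve. Xu \cite{Xu26} has recently made it integral, in both the coefficients and the base, by means of the localisation theorem for higher Chow groups. Sharifi and Venkatesh \cite{SV24} obtain closely related results from motivic complexes.

The construction in $K_4$ requires a \emph{triangulation} of the $3$-term relation, that is, a list of Steinberg relations which add up to it. Those of \cite{Bru20} involve the modular units $u(\bt, \bx, \by, \bz)$, defined as the cross-ratios of the values of the Weierstra\ss{} $\wp$ function at four $N$-torsion points.

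\begin{theorem}[Brunault] \label{main 2}
If $\ba, \bb, \bc \in (\Z/N\Z)^2$ have sum zero, then there are explicit $n_i \in \Z[\frac{1}{2N}]$ and explicit units $u_i = u(\bo, \bx_i, \by_i, \bz_i)$ such that
\begin{equation*}
g_\ba \wedge g_\bb + g_\bb \wedge g_\bc + g_\bc \wedge g_\ba = \sum_i n_i \cdot u_i \wedge (1-u_i) \qquad \textrm{in } \Lambda^2 \OO(Y(N))^\times \otimes \Z\Bigl[\frac{1}{6N}\Bigr].
\end{equation*}
\end{theorem}

We prove this with exactly the units and coefficients of \cite[Theorem 3.3]{Bru20}; see Theorem~\ref{thm cross-ratios}.

Here is the idea. Take an elliptic function with three simple poles, all of whose zeros and poles are $N$-torsion points. Its residues satisfy $r_1+r_2+r_3=0$, and both $v=-r_1/r_3$ and $1-v = -r_2/r_3$ are modular units. The element $v \wedge (1-v)$ is a sum of sixteen $3$-term expressions. One of them depends only on the poles. The other fifteen average to zero, by antisymmetry, when the zeros move. Thus, with the poles at $-\bb, \ba, \bo$,
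\begin{equation} \label{eq intro}
g_\ba \wedge g_\bb + g_\bb \wedge g_\bc + g_\bc \wedge g_\ba = \frac{1}{N^4} \sum_{\textrm{zeros}} v \wedge (1-v).
\end{equation}
This triangulation (Theorem \ref{thm residues}) appears to be new. It has the same shape for even and odd $N$, and it proves Theorem \ref{main 1} at once. When two zeros are placed at the origin, $v$ becomes a cross-ratio, and two averages of the same sixteen terms give Theorem \ref{main 2}.

The closest earlier argument is that of \cite[Section 3]{Bru20}. It first obtains a double sum of general cross-ratios, and then reduces this sum using the $5$-term relation, which has to be transferred from the function field to the group of units. These two stages, which take five lemmas, are not needed here. We do keep two of its ingredients. First, the vanishing of the sum of our residues is a classical form of Weierstra\ss{}'s three-term identity for the $\sigma$ function \cite[Section 20.53]{WW27}, which is the additive relation of \cite{Bru20} in other variables. Second, cancelling terms by summing over torsion points, as in \eqref{eq reflection} below, is a device of Goncharov \cite[Lemma 2.11]{Gon08} and Brunault \cite{Bru08, Bru20}. Our contribution is the choice of variables and of the averages.

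\subsection{Overview}
Section \ref{sec: units} attaches modular units to elliptic functions with three poles. Section \ref{sec: 3-term} contains the proofs of Theorems \ref{main 1} and \ref{main 2}. Section \ref{sec: K4} recalls how a triangulation yields an element of $K_4$.

\section{Modular units and residues} \label{sec: units}

For $\tau$ in the upper half-plane $\h$, put $q^\alpha = e^{2\pi i \alpha \tau}$ and $E_\tau = \C/(\Z\tau+\Z)$. We regard $\bx = (x_1,x_2) \in (\Z/N\Z)^2$ as the point $(x_1\tau+x_2)/N$ of $E_\tau$. The entire function
\begin{equation*}
\theta(w) = \prod_{n \geqslant 0} (1-q^n e^{2\pi i w})(1-q^{n+1} e^{-2\pi i w})
\end{equation*}
has simple zeros on $\Z\tau+\Z$ and no others. It satisfies
\begin{equation} \label{eq theta}
\theta(w+1) = \theta(w), \qquad \theta(w+\tau) = \theta(-w) = -e^{-2\pi i w}\, \theta(w).
\end{equation}
For $w = \alpha\tau+\beta$ with $(\alpha,\beta) \in \frac1N \Z^2 \setminus \Z^2$, set
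\begin{equation*}
g(w) = q^{B_2(\alpha)/2}\, \theta(w), \qquad B_2(X) = X^2-X+\tfrac16.
\end{equation*}
By \eqref{eq theta} and the identity $B_2(\alpha+1) = B_2(-\alpha) = B_2(\alpha)+2\alpha$, negating $w$ or translating it by a period multiplies $g(w)$ by a $2N$th root of unity. For $\bx \neq \bo$, the \emph{Siegel function} $g_\bx$ is $g(w)$, where $w$ is a lift of $\bx$ with $0 \leqslant \alpha < 1$. We set $g_\bo = 1$.

Besides the basic theory of elliptic functions, we use three standard facts.
\begin{enumerate}
\item[(a)] The ring $\OO(Y(N))$ of the affine curve $Y(N)$ consists of the holomorphic functions on $\h$ which are invariant under $\Gamma(N)$, meromorphic at the cusps, and have Fourier expansion in $\Q(\zeta_N)((q^{1/N}))$, where $\zeta_N = e^{2\pi i/N}$ (see \cite[Chapter 2, Section 2]{KL81} and \cite[VII.3]{DR73}).
\item[(b)] The function $g_\bx^{12N}$ belongs to $\OO(Y(N))^\times$ \cite[Chapter 2, Theorem 1.2]{KL81}.
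\item[(c)] For a commutative ring $A$, the symbol $A^\times \times A^\times \to K_2(A)$ is bilinear and antisymmetric, and $\{v,1-v\}=0$ whenever $v$ and $1-v$ are units \cite[Sections 8--9]{Mil71}.
\end{enumerate}
Let $U = \OO(Y(N))^\times \otimes \Z[\frac{1}{6N}]$, written multiplicatively. The \emph{Siegel unit} $g_\bx \in U$ is $g_\bx^{12N} \otimes \frac{1}{12N}$. Note that $g_{-\bx} = g_\bx$ in $U$.

\begin{definition}
A \emph{configuration} is a pair of triples $P = (\bp_1,\bp_2,\bp_3)$ and $T = (\bt_1,\bt_2,\bt_3)$ of elements of $(\Z/N\Z)^2$ having the same sum. It is \emph{non-degenerate} if the $\bp_i$ are distinct and no $\bt_j$ equals a $\bp_i$. In this case, let $f$ be a function on $E_\tau$ with divisor $\sum_j (\bt_j) - \sum_i (\bp_i)$, and let $r_i \neq 0$ be its residue at $\bp_i$. We define a function of $\tau$, independent of the choice of $f$, by
\begin{equation*}
v(P,T) = -r_1/r_3.
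\end{equation*}
\end{definition}

For any configuration, with indices read modulo $3$, we put
\begin{equation*}
A_i = g_{\bp_{i+1}-\bp_{i+2}} \cdot g_{\bp_i-\bt_1}\, g_{\bp_i-\bt_2}\, g_{\bp_i-\bt_3}.
\end{equation*}

\begin{proposition} \label{pro units}
Let $(P,T)$ be non-degenerate, and let $v = v(P,T)$. Then $v$ and $1-v$ belong to $\OO(Y(N))^\times$, and their images in $U$ are $A_1/A_3$ and $A_2/A_3$.
\end{proposition}

\begin{proof}
The residue theorem gives $1-v = -r_2/r_3$, so we must study the ratios $r_i/r_3$. Choose lifts $p_j, t_j \in \frac1N(\Z\tau+\Z)$ of $\bp_j, \bt_j$, with coordinates independent of $\tau$, such that $\sum p_j = \sum t_j$. By \eqref{eq theta} we may take $f(w) = \prod_j \theta(w-t_j)/\theta(w-p_j)$, and then
\begin{equation} \label{eq residues}
\theta'(0)\, r_i = \frac{\prod_j \theta(p_i-t_j)}{\prod_{j \neq i} \theta(p_i-p_j)} = q^{e_i}\, \frac{\prod_j g(p_i-t_j)}{\prod_{j \neq i} g(p_i-p_j)}.
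\end{equation}
If $\alpha_j$ and $\alpha'_j$ denote the coefficients of $\tau$ in $p_j$ and $t_j$, then $2e_i + B_2(0)$ is the value at $X=\alpha_i$ of $\sum_j \bigl(B_2(X-\alpha_j) - B_2(X-\alpha'_j)\bigr)$. This polynomial is constant because $\sum \alpha_j = \sum \alpha'_j$. So $e_i$ does not depend on $i$, and
\begin{equation} \label{eq power}
(r_i/r_3)^{12N} = (A_i/A_3)^{12N} \in \OO(Y(N))^\times.
\end{equation}
By \eqref{eq residues}, the function $r_i/r_3$ is holomorphic and non-vanishing on $\h$, with expansion in $\Q(\zeta_N)((q^{1/N}))$. It depends only on the isomorphism class of $E_\tau$ with its labelled $N$-torsion points, so it is invariant under $\Gamma(N)$. It is meromorphic at the cusps by \eqref{eq power}. Hence it is a unit by (a), and \eqref{eq power} gives the image of $\pm r_i/r_3$ in $U$.
\end{proof}

The cross-ratios that we need are a special case. If $\bo, \bx, \by, \bz$ are distinct in $(\Z/N\Z)^2/\pm 1$, then by definition \cite[Section 2]{Bru20}
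\begin{equation*}
u(\bo,\bx,\by,\bz) = \frac{\wp(\bz)-\wp(\bx)}{\wp(\by)-\wp(\bx)},
\end{equation*}
where $\wp$ is the Weierstra\ss{} function of $E_\tau$.

\begin{lemma} \label{lem cross-ratio}
The configuration $P = (\by,\bx,\bz)$, $T = (\bo,\bo,\bx+\by+\bz)$ is non-degenerate if and only if $\bo, \bx, \by, \bz$ are distinct modulo $\pm 1$. In this case $v(P,T) = u(\bo,\bx,\by,\bz)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. Since $f$ vanishes at least twice at the origin, the poles of $(\wp-\wp(\bx)) f$ are $\by$ and $\bz$. Summing its residues gives
\begin{equation*}
r_1 (\wp(\by)-\wp(\bx)) + r_3 (\wp(\bz)-\wp(\bx)) = 0. \qedhere
\end{equation*}
\end{proof}

\section{The $3$-term relations and their triangulations} \label{sec: 3-term}

We fix a subgroup $G$ of $(\Z/N\Z)^2$. All computations take place in the group $\Lambda^2 U = \Lambda^2 \OO(Y(N))^\times \otimes \Z[\frac{1}{6N}]$, on which $2$ and $|G|$ are invertible. For $\bx,\by,\bz \in (\Z/N\Z)^2$, write
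\begin{equation*}
\psi(\bx,\by,\bz) = g_\bx \wedge g_\by + g_\by \wedge g_\bz + g_\bz \wedge g_\bx.
\end{equation*}
The function $\psi$ is alternating, and it is even in each variable. It follows that
\begin{equation} \label{eq reflection}
\sum_{\bt \in G} \psi(\bx, \by-\bt, \bz-\bt) = 0 \qquad (\bx,\by,\bz \in G),
\end{equation}
since the substitution $\bt \mapsto \by+\bz-\bt$ reverses the sign of the summand.

For a non-degenerate configuration, let $\Delta(P,T) = v \wedge (1-v)$ with $v = v(P,T)$. For a degenerate one, let $\Delta(P,T)=0$.

\begin{lemma} \label{lem sixteen}
For every configuration $(P,T)$, we have
\begin{equation} \label{eq sixteen}
\begin{split}
\Delta(P,T) = {} & \psi(\bp_2-\bp_3,\, \bp_3-\bp_1,\, \bp_1-\bp_2) + \sum_{i,j=1}^3 \psi(\bp_i-\bp_{i+1},\, \bp_i-\bt_j,\, \bp_{i+1}-\bt_j) \\
& + \sum_{\sigma \in \mathfrak{S}_3} \psi(\bp_1-\bt_{\sigma(1)},\, \bp_2-\bt_{\sigma(2)},\, \bp_3-\bt_{\sigma(3)}).
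\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation*}
\Delta(P,T) = \frac{A_1}{A_3} \wedge \frac{A_2}{A_3} = A_1 \wedge A_2 + A_2 \wedge A_3 + A_3 \wedge A_1.
\end{equation*}
In the non-degenerate case this is Proposition \ref{pro units}. Otherwise, after renumbering, either $\bp_1=\bp_2$ or $\bp_3=\bt_3$; in the latter case $\bp_1-\bt_1 = \bt_2-\bp_2$ and $\bp_1-\bt_2 = \bt_1-\bp_2$. Either way $A_1=A_2$ in $U$, and both sides vanish.

Now put $c_i = g_{\bp_{i+1}-\bp_{i+2}}$ and $h_{i,j} = g_{\bp_i-\bt_j}$. Then
\begin{equation*}
A_i \wedge A_{i+1} = c_i \wedge c_{i+1} + \sum_j \bigl(c_i \wedge h_{i+1,j} + h_{i,j} \wedge h_{i+1,j} + h_{i,j} \wedge c_{i+1}\bigr) + \sum_{j \neq k} h_{i,j} \wedge h_{i+1,k}.
\end{equation*}
On summing over $i$, these three groups of terms become the three groups in \eqref{eq sixteen}.
\end{proof}

\subsection{Moving the zeros}

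The case $G = (\Z/N\Z)^2$ of the next result is formula \eqref{eq intro}.

\begin{theorem} \label{thm residues}
Let $\ba,\bb,\bc \in G$ have sum zero, and let $P = (-\bb,\ba,\bo)$. Then
\begin{equation*}
\psi(\ba,\bb,\bc) = \frac{1}{|G|^2} \sum_T \Delta(P,T),
\end{equation*}
where $T$ runs over the $|G|^2$ triples of elements of $G$ with sum $\ba-\bb$.
\end{theorem}

\begin{proof}
Average \eqref{eq sixteen} over $T$. The first term is always $\psi(\ba,\bb,\bc)$. Each $\bt_j$ takes every value in $G$ equally often, so the next nine terms average to zero by \eqref{eq reflection}. In each of the last six terms, the argument of $\psi$ runs once through the triples in $G$ with sum zero. This set is stable under exchanging two entries, so these terms also average to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
By (c), the symbol induces a map $\Lambda^2 U \to K_2(Y(N)) \otimes \Z[\frac{1}{6N}]$, which kills every $\Delta(P,T)$. By Theorem \ref{thm residues}, it kills $\psi(\ba,\bb,\bc)$.
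\end{proof}

\begin{example}
Let $N=2$, and let $\ba,\bb,\bc$ be the non-zero elements of $G=(\Z/2\Z)^2$. Only $T = (\bc,\bc,\bc)$ gives a non-degenerate configuration, and then $(A_1,A_2,A_3) = (g_\ba^4, g_\bb^4, g_\bc^4)$. So $\Delta(P,T) = 16\, \psi(\ba,\bb,\bc)$, in agreement with the theorem.
\end{example}

\subsection{Placing two zeros at the origin}

Put $\delta(\bo,\bx,\by,\bz) = u \wedge (1-u)$ with $u = u(\bo,\bx,\by,\bz)$ if $\bo,\bx,\by,\bz$ are distinct modulo $\pm 1$, and $\delta(\bo,\bx,\by,\bz)=0$ otherwise. This element depends on each argument only up to sign. The following statement is \cite[Theorem 3.3]{Bru20}. Since $|G|$ divides $N^2$, it contains Theorem \ref{main 2}.

\begin{theorem}[Brunault] \label{thm cross-ratios}
Let $\ba,\bb,\bc \in G$ have sum zero. Then
\begin{equation*}
\begin{split}
\psi(\ba,\bb,\bc) = {} & \frac{1}{|G|} \sum_{\bt \in G} \delta(\bo,\bt,\ba-\bt,\bb+\bt) \\
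& - \frac{1}{4|G|^2} \sum_{\bt,\bz \in G} \bigl( \delta(\bo,\ba,\bc+2\bt,\bz) + \delta(\bo,\bc,\bb+2\bt,\bz) + \delta(\bo,\bb,\ba+2\bt,\bz) \bigr).
\end{split}
\end{equation*}
If $|G|$ is odd, the second line is zero.
\end{theorem}

\begin{proof}
For the configuration of Lemma \ref{lem cross-ratio}, the identity \eqref{eq sixteen} reads
\begin{equation} \label{eq special}
\delta(\bo,\bx,\by,\bz) = \psi(\bx-\by,\bz-\bx,\bz-\by) + \sum_{\mathrm{cyc}} \bigl( \psi(\bx-\by,\bz+\bx,\bz+\by) + 2\varepsilon(\bx,\by) \bigr).
\end{equation}
Here the sum is over the three cyclic permutations of $(\bx,\by,\bz)$, and
\begin{equation*}
\varepsilon(\bx,\by) = \psi(\bx,\by-\bx,\by) + \psi(\bx,\by+\bx,\by).
\end{equation*}
(The two halves of $\varepsilon$ come from the terms of \eqref{eq sixteen} with $j=1,2$ and from the sum over $\mathfrak{S}_3$, respectively.) Let $R(\ba,\bc)$ denote the average of $\psi(\ba,\bs+\ba,\bs)$ over $\bs \in \bc+2G$; up to normalisation, this remainder also occurs in \cite{Bru20}. We average \eqref{eq special} in two ways.

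First take $(\bx,\by,\bz) = (\bt,\bt-\ba,\bt+\bb)$ and let $\bt$ run over $G$. The differences $\bx-\by=\ba$, $\by-\bz=\bc$ and $\bz-\bx=\bb$ stay fixed, so the first term is $\psi(\ba,\bb,\bc)$. The element $\bs = \bz+\by$ runs evenly over $\bc+2G$, so $\psi(\bx-\by,\bz+\bx,\bz+\by)$ averages to $R(\ba,\bc)$. The term $\varepsilon(\bx,\by)$ averages to zero, because $(\bx,\by) \mapsto (-\by,-\bx)$ permutes the pairs with difference $\ba$ and reverses the sign of $\varepsilon$. The same applies to the cyclic permutations, whence
\begin{equation} \label{eq first average}
\frac{1}{|G|} \sum_{\bt \in G} \delta(\bo,\bt,\ba-\bt,\bb+\bt) = \psi(\ba,\bb,\bc) + R(\ba,\bc) + R(\bc,\bb) + R(\bb,\ba).
\end{equation}

Next fix $\bx,\by \in G$ and let $\bz$ run over $G$. Every $\psi$ in \eqref{eq special} which involves $\bz$ has one constant argument and two arguments of the form $\pm \bz + \textrm{constant}$, so it averages to zero by \eqref{eq reflection}. Only $2\varepsilon(\bx,\by)$ remains. Now take $\bx=\ba$ and average over $\by \in \bc+2G$. This coset is stable under negation, so both halves of $\varepsilon(\ba,\by)$ average to $R(\ba,\bc)$. Thus
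\begin{equation} \label{eq second average}
\frac{1}{|G|^2} \sum_{\bt,\bz \in G} \delta(\bo,\ba,\bc+2\bt,\bz) = 4R(\ba,\bc).
\end{equation}
Substituting \eqref{eq second average} and its analogues for $R(\bc,\bb)$ and $R(\bb,\ba)$ into \eqref{eq first average} gives the formula. If $|G|$ is odd, then $2G=G$, and $R$ vanishes by \eqref{eq reflection}.
\end{proof}

\section{The elements in $K_4$} \label{sec: K4}

For completeness we recall the passage to $K_4$, which is the same as in \cite[Section 5.1]{Bru20}. Let $Y$ be a smooth geometrically connected curve over a number field, with function field $F$. An element $\sum n_i \{u_i\}_2 \otimes h_i$ of degree $2$ in Goncharov's weight $3$ complex of $F$ is a cocycle when $\sum n_i \cdot (1-u_i) \wedge u_i \wedge h_i = 0$ in $\Lambda^3 F^\times \otimes \Q$. De Jeu associates to such a cocycle an element of $K_4^{(3)}(F)$, which lies in $K_4^{(3)}(Y)$ if all the $u_i$, $1-u_i$ and $h_i$ are units on $Y$ (see \cite[Theorem 5.2]{Jeu96}, \cite[Lemma 5.2]{Jeu00}, and \cite[Section 4.2]{Bru20} for this formulation).

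Take $Y = Y(N)$ over $\Q(\zeta_N)$, and let $\psi(\ba,\bb,\bc) = \sum n_i \cdot u_i \wedge (1-u_i)$ be either of the triangulations of Section \ref{sec: 3-term}. Since $\psi(\ba,\bb,\bc) = (g_\bb/g_\ba) \wedge (g_\bc/g_\ba)$, the element
\begin{equation*}
\sum_i n_i \{u_i\}_2 \otimes \frac{g_\bb}{g_\ba}
\end{equation*}
is a cocycle, and so defines a class in $K_4^{(3)}(Y(N))$. Theorem \ref{thm cross-ratios} with $G = (\Z/N\Z)^2$ gives precisely Brunault's class $\xi(\ba,\bb)$. We do not address whether Theorem \ref{thm residues} gives the same class; the dependence on the triangulation is discussed in \cite[Section 5.3]{Bru20}.

\end{document}
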